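# Completeness of GSOS Rule Formats for Nondeterministic Probabilistic Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the GSOS rule format for processes with nondeterminism and probability is complete: every abstract GSOS law on image-finite Segala systems is defined by rules. For finitely supported distributions this settles a problem that has been open since Bartels introduced the format in 2004. For countably supported distributions and finitely many actions, every law can be expressed, up to bisimilarity, in the PGSOS format. From completeness we obtain converses of the (pre)congruence theorems for probabilistic bisimilarity, ready similarity and similarity. We also show that the operators defined by laws observe, through traces, exactly probabilistic ready similarity.

## 1. Introduction

Structural Operational Semantics (SOS) [Plo04] describes the behavior of a composite process by inference rules over the behavior of its components. A *rule format* restricts these rules so as to guarantee a semantic property, typically that a behavioral relation is a (pre)congruence. Processes combining nondeterminism and probability are modeled by the probabilistic transition systems (PTSs) of Segala [Seg95]. Their standard formats are Segala-GSOS [Bar04] and PGSOS [DGL14]. By decomposing modal formulae along PGSOS rules, Castiglioni, Gebler and Tini [CGT18] derived (pre)congruence theorems for probabilistic bisimilarity, ready similarity and similarity. They listed trace semantics and behavioral metrics among the next targets.

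However, such theorems give only sufficient conditions. They do not tell us whether the format misses operators that are equally well behaved. For ordinary transition systems the answer is known. Turi and Plotkin [TP97] isolated the naturality condition that makes GSOS work, now called an *abstract GSOS law*, and observed that every such law is defined by GSOS rules. Bartels [Bar02, Bar04] gave a full proof and extended it to reactive probabilistic systems, where a state has at most one transition for each action. For PTSs he proved that rules define laws. The converse is recorded as an open problem by Miculan and Peressotti [MP14, §4.2; MP16, §4.2], and to our knowledge it has remained open.

We prove this converse. The difficulty is that a law on PTSs returns a *set* of distributions, whose elements cannot be followed individually when the arguments change. Moreover, no continuity, linearity or independence is assumed of a law. Our method is to apply the law to arguments with many transitions, each spread uniformly over many states. Since the law returns finite sets, only boundedly many of these states carry substantial weight in a result, and permuting the others has no observable effect. Averaging over such permutations turns the light states into independent samples. In the limit, the result itself can be read as the target of a rule.

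In summary:

1. We prove that every law on image-finite PTSs is defined by rules, both for finitely and for countably supported distributions (Theorem 4.7). This fails as soon as countable branching is allowed (Example 4.8).
2. For countable supports and finitely many actions, we show that every law is expressible in PGSOS with auxiliary operators (Theorem 5.1). Every such law is also uniformly continuous for the discounted bisimilarity metric (Theorem 5.4).
3. We prove converses of the (pre)congruence theorems. An arbitrary definition without lookahead preserves bisimilarity, or ready similarity, in all environments if and only if it is given by rules. Over finitely many actions, it preserves similarity if and only if it is given by positive rules (Theorem 5.3).
4. We show that probabilistic ready similarity is the coarsest preorder that respects traces in all contexts defined by laws (Theorem 5.5).

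Section 2 recalls PTSs, rules and laws. Section 3 derives quantitative bounds from naturality, and Section 4 uses them to prove completeness. Section 5 develops the consequences and Section 6 concludes. Routine proofs are in the Appendix.

## 2. Probabilistic Transition Systems

### 2.1. The PTS model

We fix a countable signature $\Sigma$ of operators of finite rank and a nonempty countable set $\mathcal A$ of actions. We write $[n]=\{1,\dots,n\}$, and $T(X)$ for the set of terms with variables in $X$.

Let $\Delta_c(X)$ be the set of discrete probability distributions on $X$, and $\Delta_f(X)$ the set of those with finite support. We treat both cases at once, and $\Delta$ stands for either. We write $\delta_z$ for the Dirac distribution at $z$. Convergence of distributions refers to the total variation distance $\|\pi-\pi'\|=\sup_U|\pi(U)-\pi'(U)|$.

A *behavior* over $X$ is a map from $\mathcal A$ to the finite subsets of $\Delta(X)$. The set of behaviors over $X$ is $B(X)$. A function $h\colon X\to Y$ acts on terms by renaming and on distributions by $(h\pi)(y)=\pi(h^{-1}y)$. It acts elementwise on sets, tuples and behaviors. We denote all these actions by $h$.

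**Definition 2.1** (PTS, [Seg95])**.** An (image-finite) *PTS* is a set $S$ with a map $\mathrm{beh}\colon S\to B(S)$. We write $s\xrightarrow{a}\pi$ if $\pi\in\mathrm{beh}(s)(a)$, and $s\overset{a}{\nrightarrow}$ if there is no such $\pi$.

### 2.2. Probabilistic (bi)simulations

A *coupling* of $\pi$ and $\pi'$ is a distribution on pairs with marginals $\pi$ and $\pi'$. For a relation $\mathcal R$, we write $\pi\,\mathcal R^\dagger\,\pi'$ if some coupling has its support in $\mathcal R$.

**Definition 2.2** (Probabilistic (bi)simulations, [LS91, Seg95])**.** A relation $\mathcal R$ is a *simulation* if $s\,\mathcal R\,t$ and $s\xrightarrow{a}\pi$ imply $t\xrightarrow{a}\pi'$ for some $\pi'$ with $\pi\,\mathcal R^\dagger\,\pi'$. A simulation is a *ready simulation* if $s\,\mathcal R\,t$ and $s\overset{a}{\nrightarrow}$ imply $t\overset{a}{\nrightarrow}$. It is a *bisimulation* if it is symmetric. The greatest such relations are *similarity* $\sqsubseteq$, *ready similarity* $\sqsubseteq_{\mathrm r}$ and *bisimilarity* $\sim$.

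In Section 5.4 we use the discrete case of Strassen's theorem.

**Proposition 2.3** ([Str65])**.** *For discrete distributions, $\pi\,\mathcal R^\dagger\,\pi'$ holds if and only if $\pi(F)\le\pi'(\mathcal R(F))$ for every set $F$.*

### 2.3. Probabilistic transition system specifications

We use the format of [Bar04, §5.3], with the copies of a distribution variable written explicitly.

**Definition 2.4** (Rules)**.** A *rule* for an operator $f$ of rank $n$ has the form

$$
\frac{\{x_i\xrightarrow{a}\}_{(i,a)\in E^+}\quad \{x_i\overset{a}{\nrightarrow}\}_{(i,a)\in E^-}\quad \{x_i\xrightarrow{a}\mu\}_{\mu\in V\text{ of type }(i,a)}\quad \{y\in\mathrm{supp}(\mu_y)\}_{y\in Y}}{f(x_1,\dots,x_n)\xrightarrow{c}\sum_j p_jt_j}
$$

where:

1. $E^+,E^-\subseteq[n]\times\mathcal A$;
2. $V$ is a finite set of *distribution variables*, each with a *type* in $E^+$;
3. $Y$ is a finite set of *support variables*, each attached to some $\mu_y\in V$;
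4. the *target* $\theta=\sum_jp_jt_j$ is a distribution over terms whose variables are the $x_i$, the elements of $Y$, and *sample variables* $\mu^1,\mu^2,\dots$ for $\mu\in V$.

If $\Delta=\Delta_f$, the target must have finite support. If $\Delta=\Delta_c$, we require $Y=\emptyset$. The rule is *positive* if $E^-=\emptyset$.

An *input* over $X$ is a tuple $I=(s_i,\beta_i)_{i\in[n]}\in(X\times B(X))^n$. Its *trigger* is $E=\{(i,a)\mid\beta_i(a)\ne\emptyset\}$. The rule is *triggered* if $E^+\subseteq E$ and $E^-\cap E=\emptyset$.

A *valuation* $v$ for $I$ sets $v(x_i)=s_i$. It chooses $v(\mu)\in\beta_i(a)$ for each $\mu$ of type $(i,a)$, and $v(y)\in\mathrm{supp}(v(\mu_y))$ for each $y\in Y$. The *instance* $[\![\theta]\!]_v\in\Delta(T(X))$ is the distribution of the term obtained as follows: pick $t_j$ with probability $p_j$, draw each sample variable $\mu^k$ independently from $v(\mu)$, and substitute. We shall use two immediate facts.

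- **(V1)** The valuations for $hI$ are exactly the $hv$ with $v$ a valuation for $I$, and $h[\![\theta]\!]_v=[\![\theta]\!]_{hv}$.
- **(V2)** $\|[\![\theta]\!]_v-[\![\theta']\!]_v\|\le\|\theta-\theta'\|$. Moreover, by dominated convergence, $[\![\theta]\!]_v$ is continuous in the distributions $v(\mu)$ when the points $v(x_i)$ and $v(y)$ are fixed.

A set of rules for $f$ is *finitary* if, for every action $c$, each trigger triggers only finitely many rules with conclusion labeled $c$. A *specification* gives a finitary set of rules for each operator.

A *PGSOS rule* is a rule with finitely many premises and no support variables, in which no sample variable occurs twice in the same $t_j$. Writing $\delta_{x_i}$ for $x_i$ and $\mu$ for every $\mu^k$ turns it into a rule in the syntax of [DGL14, CGT18].

**Example 2.5.** Consider the rules

$$
\frac{x\xrightarrow{a}\mu}{f_1(x)\xrightarrow{a}g(\mu^1,\mu^2)}\qquad
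\frac{x\xrightarrow{a}\mu}{f_2(x)\xrightarrow{a}g(\mu^1,\mu^1)}\qquad
\frac{x\xrightarrow{a}\mu\quad y\in\mathrm{supp}(\mu)}{f_3(x)\xrightarrow{a}y}.
$$

The first is a PGSOS rule that draws two independent samples. The second uses one sample twice, and no PGSOS rules have the same instances. Indeed, let the argument be a state $2$ whose only transition leads to $\frac12\delta_0+\frac12\delta_1$. A PGSOS target that can produce $g(0,0)$ can then also produce $g(0,1)$. The third rule turns a probabilistic choice into a nondeterministic one.

### 2.4. Laws

**Definition 2.6** (Laws, [TP97])**.** An *$n$-ary law* is a family of functions $\rho_X\colon(X\times B(X))^n\to B(T(X))$, one for each set $X$, that is *natural*: $\rho_Y(hI)=h\rho_X(I)$ for every $h\colon X\to Y$. A *law for $\Sigma$* gives a law $\rho^f$ of the appropriate arity for each $f\in\Sigma$.

A finitary set of rules *defines* the family in which $\rho_X(I)(c)$ consists of all instances of the triggered rules with conclusion labeled $c$. These sets are finite, and the family is natural by (V1). Hence rules define laws.

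A law for $\Sigma$ extends any PTS $S$ to a PTS on $T(S)$ by

$$\mathrm{beh}(f(u_1,\dots,u_n))=\flat\,\rho^f\big((u_i,\mathrm{beh}(u_i))_{i\in[n]}\big),$$

where $\flat\colon T(T(S))\to T(S)$ flattens terms. The next two facts are standard, and are proved in the Appendix. The first is the abstract form of the ruloid theorem of [BIM95, CGT18].

**Proposition 2.7.** *Given a law for $\Sigma$, every term $t$ over $z_1,\dots,z_k$ has a $k$-ary law $\rho^t$ such that $\mathrm{beh}(t(u_1,\dots,u_k))=\flat\,\rho^t((u_i,\mathrm{beh}(u_i))_i)$ for all $u_i\in T(S)$.*

**Proposition 2.8.** *For every specification, $\sim$ is a congruence and $\sqsubseteq_{\mathrm r}$ is a precongruence on $T(S)$. If all rules are positive, $\sqsubseteq$ is a precongruence.*

## 3. Transition maps

Renaming does not change the trigger of an input. A law can therefore be analyzed separately for each trigger $E$ and each conclusion label. In this section we bound the extent to which such a component can single out individual transitions and states.

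### 3.1. Inputs and outputs

We write an input with trigger $E$ as $I=(s_1,\dots,s_n;(S_e)_{e\in E})$, where $S_{(i,a)}=\beta_i(a)$ is finite and nonempty. We call it an *$E$-input*.

**Definition 3.1** (Transition map)**.** A *transition map* assigns to each $E$-input $I$ over any set $X$ a finite set $\alpha(I)\subseteq\Delta(T(X))$ of *outputs*, such that $\alpha(hI)=h\alpha(I)$ for all $h\colon X\to Y$.

We fix a transition map $\alpha$. Both inclusions in the naturality equation will be used. If $hI'=I$, then $h$ sends outputs of $I'$ to outputs of $I$. Conversely, every output $\nu$ of $I$ *lifts* to an output $\nu'$ of $I'$ with $h\nu'=\nu$.

An input over $X$ is *separated* if $X$ is the disjoint union of the singletons $\{s_i\}$ and the supports of the members of the sets $S_e$, taken once for each $e$ and each member. These supports are the *blocks*, and those coming from $S_e$ have *type* $e$. Every input is the image of a separated one, its *cover*, which is obtained by making disjoint copies.

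Let $\ell(t)$ be the number of variable occurrences in a term $t$, and $\ell_Z(t)$ the number of those that lie in $Z$. For $\nu\in\Delta(T(X))$, the *mass* of $Z\subseteq X$ is

$$m_\nu(Z)=\sum_{t\,:\,\ell(t)>0}\nu(t)\,\frac{\ell_Z(t)}{\ell(t)}.$$

This is a measure of total weight at most $1$, and $m_{h\nu}(Z)=m_\nu(h^{-1}Z)$. We say that $\nu$ *mentions* $Z$ if $m_\nu(Z)>0$. Equivalently, a point of $Z$ occurs in some term in the support of $\nu$.

There is exactly one $E$-input $I_\bullet$ over a one-point set, and every $E$-input maps onto it. As $\alpha(I_\bullet)$ is finite, there are numbers $\tau(k)\to0$ such that every output $\nu$ of every input satisfies $\nu\{t\mid\ell(t)>k\}\le\tau(k)$. Put

$$\omega(\varepsilon)=\inf_{k\ge1}\,(k\varepsilon+\tau(k)).$$

The function $\omega$ is nondecreasing, and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.

**Lemma 3.2.** *If $\nu$ is an output and $h,h'$ agree outside $Z$, then $\|h\nu-h'\nu\|\le\omega(m_\nu(Z))$.*

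*Proof.* The distance is at most $\nu\{t\mid\ell_Z(t)>0\}$. If $\ell(t)\le k$ and $\ell_Z(t)>0$, then $\ell_Z(t)/\ell(t)\ge1/k$. So this probability is at most $k\,m_\nu(Z)+\tau(k)$ for every $k$. ∎

### 3.2. Bounding blocks and points

We use two inputs over $\{0,1\}$, both with $s_i=0$ for all $i$. In $I_{\mathrm{nd}}$ every $S_e$ is $\{\delta_0,\delta_1\}$. In $I_{\mathrm{pr}}$ every $S_e$ is $\{\frac12\delta_0+\frac12\delta_1\}$. Put

$$L=1+\max\{|\alpha(I_{\mathrm{nd}})|,|\alpha(I_{\mathrm{pr}})|\}.$$

**Lemma 3.3.** *An output of a separated input mentions fewer than $L$ blocks.*

*Proof.* Let $\nu\in\alpha(I)$ mention distinct blocks $b_1,\dots,b_r$. Let $I'$ be the separated input with three copies of each block of $I$, and lift $\nu$ to $\nu'\in\alpha(I')$. For each $l$, choose a copy $b'_l$ of $b_l$ that $\nu'$ mentions.

Color all the other blocks of $I'$ with $0$ and $1$ so that both colors occur in each type. This is possible because two copies of every block remain. Color the $s_i$ with $0$. For $0\le l\le r$, let $h_l$ extend this coloring by giving color $1$ to $b'_1,\dots,b'_l$ and color $0$ to $b'_{l+1},\dots,b'_r$.

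Then $h_lI'=I_{\mathrm{nd}}$, and $m_{h_l\nu'}(\{1\})$ is strictly increasing in $l$. Hence $r+1\le|\alpha(I_{\mathrm{nd}})|$. ∎

As a first consequence, only finitely many actions of the arguments contribute to the outputs.

**Lemma 3.4.** *There are a finite $E_0\subseteq E$ and a transition map $\alpha_0$ on $E_0$-inputs such that $\alpha(I)=\alpha_0(s_1,\dots,s_n;(S_e)_{e\in E_0})$ for every $E$-input $I$.*

*Proof.* Consider the separated input over $[n]\sqcup E$ with $S_e=\{\delta_e\}$. Let $E_0$ be the set of those $e$ mentioned by one of its outputs. This set is finite by Lemma 3.3. Every separated input maps onto this one by sending each block to its type, so its outputs mention only blocks with type in $E_0$.

Now let $I=hI'$, where $I'$ is the cover of $I$. Let $X_0$ consist of the argument states of $I'$ and its blocks with type in $E_0$. Let $g$ fix $X_0$ and send all other points to a new point. The outputs of $I'$ are supported in $T(X_0)$, so $\alpha(gI')=\alpha(I')$, and $\alpha(I)$ is the image of this set under $h|_{X_0}$. Both $gI'$ and $h|_{X_0}$ are determined by the $s_i$ and $(S_e)_{e\in E_0}$. Hence so is $\alpha(I)$.

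We may thus define $\alpha_0$ by extending an $E_0$-input to an $E$-input in any way. Such an extension exists, because $E\neq\emptyset$ forces $n\geq1$ and so $X\ne\emptyset$. Naturality of $\alpha_0$ is inherited from $\alpha$. ∎

**From now until Theorem 4.7 we assume that $E$ is finite.**

For $j\ge2L$, the *generic input* $G_j$ is the separated input with $j$ blocks of each type, each carrying the uniform distribution on $N=j!$ points. Note that $N$ is even and $N\ge2L$.

**Lemma 3.5.** *Let $\nu\in\alpha(G_j)$. In each block, all points other than the $L$ heaviest have mass at most $2/N$.*

*Proof.* List the points of the block as $z_1,\dots,z_N$, with masses $m_1\ge\dots\ge m_N$. Suppose that $m_L>m_{N+1-L}$. Then $m_l>m_{N+1-l}$ for all $l\le L$.

Give color $0$ to $z_1,\dots,z_{N/2}$ and color $1$ to the rest of the block. Color every other block half $0$ and half $1$, and color the $s_i$ with $0$. Now exchange the colors of $z_l$ and $z_{N+1-l}$, for $l=1,\dots,L$ in turn. All $L+1$ colorings map $G_j$ to $I_{\mathrm{pr}}$, and each exchange strictly increases the mass of color $1$. This gives $L+1$ distinct outputs of $I_{\mathrm{pr}}$, a contradiction.

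Therefore $m_L=m_{N+1-L}\le1/(N+1-L)\le2/N$. ∎

### 3.3. Continuity

Naturality also forces a weak form of continuity. It will allow us to pass from rational to real probabilities.

**Lemma 3.6.** *Let $q\ge1$ be an integer, and let $I,I'$ be inputs over $X$ with the same argument states. Suppose that $S_e=\{\pi_b\mid b\in K_e\}$ and $S'_e=\{\pi'_b\mid b\in K_e\}$ for finite index sets $K_e$, with $\pi'_b\ge(1-\frac1q)\pi_b$ pointwise. Then every output of $I$ is within distance $\omega(1/q)$ of an output of $I'$.*

*Proof.* By hypothesis $\pi''_b=q\pi'_b-(q-1)\pi_b$ belongs to $\Delta(X)$. Let $\hat I$ be the input over $X\sqcup([q]\times X\times X)$ with the same argument states, in which $\pi_b$ is replaced by the product of the uniform distribution on $[q]$, $\pi_b$ and $\pi''_b$.

Let $h_0$ fix $X$ and send $(l,z,z'')$ to $z$. For $l\in[q]$, let $h_l$ agree with $h_0$ outside $Z_l=\{l\}\times X\times X$ and send $(l,z,z'')$ to $z''$. Then $h_0\hat I=I$ and $h_l\hat I=I'$.

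Lift $\nu\in\alpha(I)$ along $h_0$ to $\hat\nu$. Some $Z_l$ has $m_{\hat\nu}(Z_l)\le1/q$. By Lemma 3.2, the output $h_l\hat\nu$ of $I'$ is within $\omega(1/q)$ of $\nu$. ∎

## 4. From laws to rules

In this section we read the outputs of generic inputs as targets of rules, and show that their limits define $\alpha$.

### 4.1. Schemes

Let $V$ contain $L$ distribution variables of each type $e\in E$. Let $Y$ contain $L$ support variables attached to each $\mu\in V$. For the moment we admit support variables also when $\Delta=\Delta_c$. A valuation for a separated input is *injective* if it sends distinct distribution variables to distinct blocks and distinct support variables to distinct points.

**Definition 4.1** (Schemes)**.** A *pattern* is a term over the $x_i$, the support variables and the sample variables, in which the samples of each $\mu$ are numbered $1,2,\dots$ in order of first occurrence. Its *shape* is obtained by collapsing all variables to one point. A *scheme* is a distribution over patterns whose distribution of shapes belongs to $\alpha(I_\bullet)$.

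Each shape has only finitely many patterns. In particular, schemes have finite support when $\Delta=\Delta_f$.

**Lemma 4.2.**

1. *Every sequence of schemes has a subsequence that converges to a scheme.*
2. *There are an input and a valuation $w$ for it such that $\theta\mapsto[\![\theta]\!]_w$ is injective on schemes.*

*Proof.* (1) As $\alpha(I_\bullet)$ is finite, we may assume that all the schemes have the same distribution of shapes. A diagonal argument gives a pointwise convergent subsequence. Since each shape has finitely many patterns, the limit has the same distribution of shapes. It is therefore a scheme, and the convergence holds in total variation.

(2) Take a separated input with $L$ blocks of each type, and an injective valuation $w$. If $\Delta=\Delta_c$, make the blocks infinite. If $\Delta=\Delta_f$, some $k$ bounds $\ell$ on the supports of all schemes, and we give each block $L+k$ points. Call a point *fresh* if it is not of the form $w(x_i)$ or $w(y)$.

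Let $\theta\neq\theta'$, and fix a shape on whose patterns they differ. Among the patterns $t$ of this shape with $\theta(t)\ne\theta'(t)$, choose one with the largest number $r$ of sample variables. Form a term $u$ from $t$ by applying $w$ and giving the sample variables distinct fresh points of their blocks.

Suppose that a pattern $t'$ can evaluate to $u$. Then it has the shape of $t$. It also has at least $r$ sample variables, because only sample variables produce fresh points. If it has exactly $r$, they correspond bijectively to the fresh points of $u$. Its other variables are then determined by the injectivity of $w$, so $t'=t$.

By the maximality of $r$, the difference $[\![\theta]\!]_w(u)-[\![\theta']\!]_w(u)$ equals $\theta(t)-\theta'(t)$ times the probability that $t$ evaluates to $u$. This is not zero. ∎

**Definition 4.3** (Scheme of an output)**.** Let $\nu\in\alpha(G_j)$. Using Lemma 3.3, choose an injective valuation $w_\nu$ for $G_j$ such that:

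- every block mentioned by $\nu$ is the block of some $w_\nu(\mu)$;
- the support variables attached to $\mu$ are sent to $L$ heaviest points of the block of $w_\nu(\mu)$.

The remaining points of these blocks are called *light*. In each term in the support of $\nu$, replace $s_i$ by $x_i$ and $w_\nu(y)$ by $y$. Replace the distinct light points of the block of $w_\nu(\mu)$ by $\mu^1,\mu^2,\dots$, in order of first occurrence. The image of $\nu$ under this translation is the scheme $\theta_\nu$.

The next lemma is the key step. It shows that light points cannot be told apart from independent samples.

**Lemma 4.4** (Averaging)**.** *There are numbers $\varepsilon_j\to0$ with the following property. For every input $I$ and all sufficiently large $j$, if $\nu\in\alpha(G_j)$ and $hG_j=I$, then*

$$\|h\nu-[\![\theta_\nu]\!]_{hw_\nu}\|\le\varepsilon_j.$$

*Proof.* We first show that permuting light points leaves $h\nu$ unchanged, and then average over these permutations.

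As $\alpha(I)$ is finite, there is $\gamma>0$ such that distinct outputs of $I$ are at distance at least $\gamma$. Take $j$ so large that $\omega(4/N)<\gamma$, where $N=j!$. Let $\Gamma$ be the group of permutations that preserve every block and move only light points. Each $\sigma\in\Gamma$ fixes $G_j$, so $h\sigma\nu\in\alpha(I)$.

Let $z,z'$ be light points of one block, and put $\sigma'=\sigma\circ(z\ z')$. Then $h\sigma$ and $h\sigma'$ agree outside $\{z,z'\}$, which has mass at most $4/N$ by Lemma 3.5. Lemma 3.2 gives $\|h\sigma\nu-h\sigma'\nu\|<\gamma$, and hence $h\sigma\nu=h\sigma'\nu$. Such transpositions generate $\Gamma$. Therefore

$$h\nu=h\bar\nu,\qquad\text{where }\bar\nu=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\sigma\nu.$$

Fix $t$ in the support of $\nu$ with $\ell(t)\le k$, and let $\sigma$ be uniform in $\Gamma$. Then $\sigma t$ is distributed as the instance of the pattern of $t$ under $w_\nu$, conditioned on the samples being light and pairwise distinct. There are at most $k$ samples. Each fails to be light with probability $L/N$, and any two coincide with probability at most $1/N$. So the conditioning event fails with probability at most $k(k+L)/N$. It follows that

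$$\|\bar\nu-[\![\theta_\nu]\!]_{w_\nu}\|\le\varepsilon_j:=\inf_{k\geq 1}\Big(\frac{k(k+L)}{N}+\tau(k)\Big).$$

Applying $h$ does not increase the distance, so (V1) gives the claim. Finally, $\varepsilon_j\to0$ because $\tau(k)\to0$. ∎

### 4.2. The completeness theorem

Let $R$ be the set of all limits of sequences $\theta_{\nu_j}$, where $\nu_j\in\alpha(G_j)$ and $j$ ranges over an infinite set. For an input $I$, put

$$R(I)=\{[\![\theta]\!]_v\mid\theta\in R,\ v\text{ a valuation for }I\}.$$

An input is *rational* if all its distributions have finite support and rational values. Rational inputs are images of generic ones, in the following strong sense.

- **(G)** Let $v$ be a valuation for a rational input $I$. For all sufficiently large $j$ and every injective valuation $w$ for $G_j$, there is a map $h$ with $hG_j=I$ and $hw=v$.

Indeed, take $j\ge L+|S_e|$ for all $e$, and so large that each nonzero probability in $I$, multiplied by $N=j!$, is an integer that is at least $L$. Assign $v(\mu)$ to the block of $w(\mu)$, and assign the members of $S_e$ surjectively to the remaining blocks of type $e$. In a block assigned $\pi$, send exactly $N\pi(z)$ points to each $z$. There is room to send every $w(y)$ to $v(y)$.

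We first show that the schemes in $R$ produce only outputs, and that there are finitely many of them.

**Proposition 4.5.**

1. *$R(I)\subseteq\alpha(I)$ for every input $I$.*
2. *$R$ is finite.*
3. *If $\Delta=\Delta_c$, then no support variable occurs in the support of a scheme in $R$.*

*Proof.* (1) Let $\theta=\lim\theta_{\nu_j}$, and let $v$ be a valuation for $I$.

Suppose first that $I$ is rational. By (G), for large $j$ there is $h_j$ with $h_jG_j=I$ and $h_jw_{\nu_j}=v$. By Lemma 4.4 and (V2), the outputs $h_j\nu_j$ of $I$ converge to $[\![\theta]\!]_v$. The set $\alpha(I)$ is finite, hence closed, so it contains this limit.

Now let $I$ be arbitrary and $q\ge2$. For each distribution $\pi$ of $I$, choose a finite $F\subseteq\mathrm{supp}(\pi)$ with $\pi(F)>1-\frac1q$ that contains all the points $v(y)$ lying in $\mathrm{supp}(\pi)$. A sufficiently close rational approximation $\pi^q$ of $\pi(\cdot\mid F)$ has support $F$ and satisfies $\pi\ge(1-\frac1q)\pi^q$. In particular, $\|\pi-\pi^q\|\le1/q$.

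Replacing each $\pi$ by $\pi^q$ gives a rational input $I^q$ and a valuation $v^q$ for it. By the rational case, $[\![\theta]\!]_{v^q}\in\alpha(I^q)$. By Lemma 3.6, this distribution is within $\omega(1/q)$ of $\alpha(I)$. By (V2), it converges to $[\![\theta]\!]_v$. Hence $[\![\theta]\!]_v\in\alpha(I)$.

(2) By (1) and Lemma 4.2(2), $R$ maps injectively into the finite set of outputs of one input.

(3) Suppose that $y$ occurs in a pattern $t$ with $\theta(t)>0$ and $\theta\in R$. Take an input whose distributions have infinite support, and let $v(y)$ range over one of these supports. By (1), each of infinitely many points then has mass at least $\theta(t)/\ell(t)$ in some output of this input. This is impossible, since there are finitely many outputs and each has total mass at most $1$. ∎

Conversely, every output is produced by a scheme in $R$.

**Proposition 4.6.** *$\alpha(I)\subseteq R(I)$ for every input $I$.*

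*Proof.* Let $\nu\in\alpha(I)$. We treat three increasingly general cases.

*Rational inputs.* By (G), for large $j$ there is $h_j$ with $h_jG_j=I$. Lift $\nu$ to $\nu_j\in\alpha(G_j)$. The input $I$ has finitely many valuations. So, by Lemma 4.2(1), there is a subsequence along which $h_jw_{\nu_j}$ is a fixed valuation $v$ and $\theta_{\nu_j}$ converges to some $\theta\in R$. Lemma 4.4 and (V2) give $\nu=[\![\theta]\!]_v$.

*Inputs with finite supports.* For each $q$, replace every distribution $\pi$ of $I$ by a rational $\pi^q\ge(1-\frac1q)\pi$ with the same support. Call the resulting input $I^q$. Each of its valuations is the replacement $v^q$ of a valuation $v$ for $I$. By Lemma 3.6 and the first case, $\nu$ is within $\omega(1/q)$ of $[\![\theta]\!]_{v^q}$ for some $\theta\in R$ and some $v$. There are finitely many pairs $(\theta,v)$, so one of them serves infinitely many $q$. By (V2), $\nu=[\![\theta]\!]_v$.

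*Arbitrary inputs.* For each pair of distinct outputs of $I$, choose a term on which they differ. Let $F$ be the finite set of variables of these terms. Let $h$ fix $F$ and send all other points to one new point. Each chosen term is its own only preimage under $h$, so $h$ is injective on $\alpha(I)$. By the second case and (V1),

$$h\nu\in\alpha(hI)\subseteq R(hI)=hR(I).$$

Since $R(I)\subseteq\alpha(I)$, injectivity gives $\nu\in R(I)$. ∎

We can now prove our main result.

**Theorem 4.7** (Completeness theorem)**.** *For $\Delta=\Delta_f$ and for $\Delta=\Delta_c$, a family of functions $(X\times B(X))^n\to B(T(X))$ is a law if and only if it is defined by a finitary set of rules.*

*Proof.* ($\Leftarrow$) This was observed after Definition 2.6.

($\Rightarrow$) Fix an action $c$ and a trigger $E$. The map $I\mapsto\rho(I)(c)$ on $E$-inputs is a transition map. Lemma 3.4 reduces it to a transition map with a finite trigger $E_0\subseteq E$. By Propositions 4.5 and 4.6, its outputs are exactly the instances of a finite set $R$ of schemes.

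For each $\theta\in R$, take the rule with $E^+=E$, $E^-=([n]\times\mathcal A)\setminus E$, variables $V$ and $Y$, label $c$ and target $\theta$. If $\Delta=\Delta_c$, drop $Y$, as Proposition 4.5(3) allows. These rules are triggered by $E$ and by no other trigger. Their union over all $c$ and $E$ is therefore finitary and defines $\rho$. ∎

Image finiteness cannot be relaxed, even to countable branching.

**Example 4.8.** For $\pi\in\Delta_f(X)$, let $Q(\pi)$ be the countable set of rational-valued distributions $\nu$ on $\mathrm{supp}(\pi)$ with $\nu(z)<2\pi(z)$ for all $z\in\mathrm{supp}(\pi)$. It is nonempty, and $hQ(\pi)\subseteq Q(h\pi)$. Conversely, an element of $Q(h\pi)$ lifts to $Q(\pi)$: split each weight in proportion to $\pi$, and perturb the parts to rationals with the same sum. So setting $f(s)\xrightarrow{a}\nu$ whenever $s\xrightarrow{a}\pi$ and $\nu\in Q(\pi)$ is natural.

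No set of rules defines $f$. Consider inputs with a single transition, leading to a distribution $\pi$ whose support avoids the argument state. The target of a rule that is valid on these inputs must be a distribution over support and sample variables. If a support variable has weight $p>0$, the rule fails when that variable is sent to a point of probability less than $p/2$. Otherwise its instance is $\pi$ itself, which need not be rational.

### 4.3. Related work

The closest results are the completeness theorems of Bartels for ordinary and for reactive probabilistic systems [Bar02, Bar04], and that of Klin and Sassone for stochastic systems [KS08]. In the last two settings an action determines at most one distribution or rate function, so sets of distributions do not arise. The same is true of the rigidity results of Dahlqvist, Danos and Garnier [DDG16] for natural transformations involving the Giry functor.

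The WF-GSOS format of Miculan and Peressotti [MP14, MP16] does cover PTSs. However, a specification in that format includes an interpretation of its targets, which is itself an arbitrary natural family. Results about that format therefore do not determine which natural families exist.

Two ingredients of our proof have precedents. The comparison of sampling with and without replacement in Lemma 4.4 is the argument behind the finite de Finetti theorem [DF80]. Lemma 3.5 resembles the junta theorems for low-degree Boolean functions on the slice [FI19], but positivity gives it an elementary proof.

## 5. Compositional operators

Theorem 4.7 transfers results about rules to all laws, and it shows that the restrictions of the format are necessary. We give four applications.

### 5.1. Expressiveness of PGSOS

By Example 2.5, PGSOS rules do not literally define all laws. For countable supports, auxiliary operators close this gap.

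**Theorem 5.1** (Expressiveness theorem)**.** *For every law for $\Sigma$ there is a specification $P$, over a countable signature $\Sigma'\supseteq\Sigma$, such that:*

1. *no sample variable occurs twice in a term of a target of $P$;*
2. *for every PTS $S$, each term of $T(S)$ has bisimilar behaviors under the law and under $P$.*

*If $\Delta=\Delta_c$ and $\mathcal A$ is finite, then $P$ consists of PGSOS rules, finitely many for each operator.*

*Proof.* Let $\Sigma'$ have an operator $[t]$ of rank $k$ for each $\Sigma$-term $t$ whose variables are $z_1,\dots,z_k$. Identify $f$ with $[f(z_1,\dots,z_n)]$.

By Theorem 4.7, the law $\rho^t$ of Proposition 2.7 is defined by rules. Write each term in their targets as $t'(\zeta_1,\dots,\zeta_m)$, where the $\zeta_l$ are its distinct variables, and replace it by $[t'](\zeta_1,\dots,\zeta_m)$. The resulting rules are the rules of $P$ for $[t]$. This gives (1) and the last claim.

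Let $\mathrm{ex}$ expand all brackets in a $\Sigma'$-term over $S$. We show by induction on $u$ that $\mathrm{ex}(\mathrm{beh}_P(u))=\mathrm{beh}(\mathrm{ex}(u))$. This is clear for $u\in S$. For $u=[t](u_1,\dots,u_k)$, (V1) and the inductive hypothesis give

$$\mathrm{ex}(\mathrm{beh}_P(u))=\flat\,\rho^t\big((\mathrm{ex}(u_i),\mathrm{beh}(\mathrm{ex}(u_i)))_i\big),$$

which equals $\mathrm{beh}(\mathrm{ex}(u))$ by Proposition 2.7. Thus $u$ and $\mathrm{ex}(u)$ are bisimilar. Since $\mathrm{ex}$ fixes $\Sigma$-terms, (2) follows. ∎

### 5.2. Converse (pre)congruence theorems

We now drop naturality as an assumption and consider arbitrary definitions without lookahead.

**Definition 5.2** (Local definition)**.** A *local definition* $D$ of an $n$-ary operator $f\notin\Sigma$ assigns a behavior $D(\beta)\in B(T([n]\sqcup X_\beta))$ to each tuple of behaviors $\beta=(\beta_1,\dots,\beta_n)$. Here $X_\beta$ is the union of the supports of the distributions in $\beta$, and $i\in[n]$ stands for the $i$-th argument.

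An *environment* is a PTS $S$ over a countable action set $\mathcal A'\supseteq\mathcal A$, together with a positive specification of $\Sigma$ over $\mathcal A'$. In an environment, the transitions of $f(s_1,\dots,s_n)$ are obtained by applying $D$ to the $\mathcal A$-transitions of the $s_i\in S$ and replacing $i$ by $s_i$.

We say that $D$ *preserves* a behavioral relation if, in every environment, $f$ maps related tuples of states to related terms.

A local definition may count transitions, compare probabilities or inspect the names of states. Preservation must hold whatever the operators in its targets mean. We say that $D$ is *given by rules* if a finitary set of rules defines the family that sends $(s_i,\beta_i)_i$ to $D(\beta)$ with $i$ replaced by $s_i$.

**Theorem 5.3** (Converse (pre)congruence theorem)**.** *Let $D$ be a local definition.*

1. *$D$ preserves $\sim$ if and only if it is given by rules.*
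2. *$D$ preserves $\sqsubseteq_{\mathrm r}$ if and only if it is given by rules.*
3. *If $\mathcal A$ is finite, $D$ preserves $\sqsubseteq$ if and only if it is given by positive rules.*

*Proof.* ($\Leftarrow$) Apply Proposition 2.8 to the signature $\Sigma\cup\{f\}$.

($\Rightarrow$) We build an environment in which similarity reveals the structure of terms. Let $h\colon X\to X'$ be a map between disjoint countable sets. Let $\beta$ and $\beta'$ be tuples of behaviors over $X$ and $X'$, with $h\beta\subseteq\beta'$ componentwise. The states are the elements of $X\sqcup X'$ and new states $s_i,s'_i$ for $i\in[n]$. Using fresh actions, written in angle brackets, we set:

- $z\in X$ has only a self-loop labeled $\langle h(z)\rangle$, and $z'\in X'$ has only a self-loop labeled $\langle z'\rangle$;
- $s_i$ has the transitions $\beta_i$ and $s'_i$ has the transitions $\beta'_i$, and both also have a self-loop labeled $\langle i\rangle$;
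- for $g\in\Sigma$, the term $g(x_1,\dots,x_k)$ has a self-loop labeled $\langle g\rangle$ and, for each $l\in[k]$, a transition to $\delta_{x_l}$ labeled $\langle g,l\rangle$.

Then $z\sim h(z)$. Hence $s_i\sqsubseteq s'_i$, and $s_i\sim s'_i$ if $h\beta=\beta'$.

Let $\chi$ send $z\in X$ to $h(z)$, fix $X'$, and send $s_i$ and $s'_i$ to $i$. For $\Sigma$-terms, $u\sqsubseteq u'$ implies $\chi u=\chi u'$. This follows by induction on $u$, because the label of the self-loop identifies the root and the actions $\langle g,l\rangle$ lead to the subterms. Extending $h$ by the identity on $[n]$, we conclude that

$$f(\vec s)\sqsubseteq f(\vec s\,')\ \text{ implies }\ hD(\beta)\subseteq D(\beta'),$$

and that $f(\vec s\,')\sqsubseteq f(\vec s)$ implies the reverse inclusion.

Suppose that $D$ preserves any of the three relations. Taking $\beta'=h\beta$, both similarities hold, so $D(h\beta)=hD(\beta)$. The set $X_\beta$ is countable, and any map on it factors through a fresh disjoint copy. So this equation holds for every $h$. Thus $D$ is a law, and Theorem 4.7 applies. This proves (1) and (2).

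If $D$ preserves $\sqsubseteq$, taking $h$ bijective also shows that $D$ is monotone with respect to inclusion of behaviors. Delete the negative premises from the finitely many rules constructed in Theorem 4.7. Suppose that a rule built for the trigger $E$ now fires on $\beta$. Let $\beta^E$ be obtained from $\beta$ by emptying the components outside $E$. Every instance of the rule on $\beta$ is an instance of the original rule on $\beta^E$, and so lies in $D(\beta^E)\subseteq D(\beta)$. Hence the positive rules still define $D$. ∎

The last step is the argument that relates monotone laws to positive GSOS rules for ordinary transition systems [FS10].

### 5.3. Bisimilarity metric

Fix a discount $\lambda\in(0,1)$. For a pseudometric $d\le1$ on states, let $K(d)(\pi,\pi')$ be the infimum of the expectation of $d$ over all couplings of $\pi$ and $\pi'$. Let $\Phi(d)(s,t)$ be the supremum over $a$ of the Hausdorff distance between $\mathrm{beh}(s)(a)$ and $\mathrm{beh}(t)(a)$ with respect to $\lambda K(d)$. This distance is $1$ if exactly one of the two sets is empty, and $0$ if both are.

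The map $\Phi$ is a monotone $\lambda$-contraction. Its fixed point $\mathbf d$ is the *bisimilarity metric* [DGJP04, DCPP06]. The iterates $d_k=\Phi^k(0)$ satisfy $d_k\le\mathbf d\le d_k+\lambda^k$.

Gebler and Tini [GT18] obtain uniform continuity for PGSOS operators by counting copies of arguments. By completeness, this kind of argument applies to every law, although the definition of a law mentions no topology.

**Theorem 5.4.** *Let $\Delta=\Delta_c$ and let $\mathcal A$ be finite. For every law for $\Sigma$, every term is uniformly continuous in its arguments with respect to $\mathbf d$.*

*Proof.* Since $d_k\le\mathbf d\le d_k+\lambda^k$, it suffices to prove the claim for each $d_k$. We use induction on $k$, the case $k=0$ being trivial.

By Theorem 4.7, $\rho^t$ is defined by finitely many rules without support variables. Let $\eta>0$. In each target, keep finitely many terms of total weight at least $1-\eta$. Let $M$ bound their numbers of sample variables. By induction there is $\kappa>0$ such that each kept term maps $\kappa$-close arguments to $\eta$-close results, with respect to $d_k$.

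Suppose that $d_{k+1}(u_i,u'_i)\le\varepsilon$ for all $i$, where $0<\varepsilon<\min\{1,\kappa\}$. Then $d_k(u_i,u'_i)\le\kappa$, and both tuples trigger the same rules. Every valuation $v$ for one tuple is matched by a valuation $v'$ for the other, together with couplings of $v(\mu)$ and $v'(\mu)$ under which $d_k$ has expectation at most $2\varepsilon/\lambda$.

Draw the samples in pairs from these couplings. By Markov's inequality, all pairs for a kept term are $\kappa$-close except with probability at most $2M\varepsilon/(\lambda\kappa)$. Hence

$$d_{k+1}(t(\vec u),t(\vec u\,'))\le2\eta+\frac{2M\varepsilon}{\lambda\kappa},$$

which is at most $3\eta$ for small $\varepsilon$. ∎

For $\Delta=\Delta_f$ the statement fails. The operator $f_3$ of Example 2.5 turns an outcome of arbitrarily small probability into a transition.

### 5.4. Trace precongruence

We finally determine what laws can observe. We use supremal trace probabilities (cf. [BDL14]). Put $\Pr(u,w)=1$ for the empty word $w$, and

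$$\Pr(u,aw)=\max_{u\xrightarrow{a}\pi}\ \sum_{u'}\pi(u')\Pr(u',w),$$

where an empty maximum is $0$. Write $u\sqsubseteq_{\mathrm{tr}}u'$ if $\Pr(u,w)\le\Pr(u',w)$ for all words $w$. By induction on $w$, similarity is contained in $\sqsubseteq_{\mathrm{tr}}$. A *context* is a term with at most one variable, which may occur several times.

**Theorem 5.5** (Full abstraction theorem)**.** *For states $s,s'$ of a PTS $S$, the following are equivalent:*

1. *$s\sqsubseteq_{\mathrm r}s'$;*
2. *$C(s)\sqsubseteq_{\mathrm{tr}}C(s')$ for every signature, every law for it and every context $C$;*
3. *$C(s)\sqsubseteq_{\mathrm{tr}}C(s')$ for every finite PGSOS specification and every context $C$.*

*Proof.* Theorem 4.7 and Proposition 2.8 show that (1) implies (2), and (2) clearly implies (3). For the remaining implication we construct a family of tests and show that it induces a ready simulation.

*The tests.* Fix an action $b$, and put $\mathrm{val}(u)=\lim_k\Pr(u,b^k)$. The sequence is nonincreasing. By image finiteness, $\mathrm{val}(u)$ is the maximum of $\mathbb E_\pi[\mathrm{val}]$ over the transitions $u\xrightarrow{b}\pi$. Consider the PGSOS rules

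$$
\frac{}{\mathsf{ok}\xrightarrow{b}\mathsf{ok}}\qquad
\frac{x\overset{a}{\nrightarrow}}{\mathsf{ref}_a(x)\xrightarrow{b}\mathsf{ok}}\qquad
\frac{}{\mathsf{run}_C(x)\xrightarrow{b}C(x)}\qquad
\frac{x\xrightarrow{a}\mu}{\mathsf{get}_{a,t}(x)\xrightarrow{b}t}
$$

$$
\frac{x_1\xrightarrow{b}\mu_1\quad x_2\xrightarrow{b}\mu_2}{x_1\wedge x_2\xrightarrow{b}\mu_1^1\wedge\mu_2^1}\qquad
\frac{x_1\xrightarrow{b}\mu_1\quad x_2\xrightarrow{b}\mu_2}{x_1\vee x_2\xrightarrow{b}\mu_1^1\vee\mu_2^1}\qquad
\frac{x_i\xrightarrow{b}\mu}{x_1\vee x_2\xrightarrow{b}\mu^1}\ \ (i=1,2).
$$

The signature is generated inductively. Here $C$ is a context and $t$ is a term over samples of $\mu$ without repetitions, both built from operators introduced earlier. Each context thus depends on finitely many rules.

We have $\mathrm{val}(\mathsf{ok})=1$ and $\mathrm{val}(\mathsf{run}_C(u))=\mathrm{val}(C(u))$. Moreover,

$$\mathrm{val}(u\wedge u')=\mathrm{val}(u)\,\mathrm{val}(u'),\qquad \mathrm{val}(u\vee u')=1-(1-\mathrm{val}(u))(1-\mathrm{val}(u')).$$

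These two identities hold for each $\Pr(\cdot,b^k)$, by induction on $k$. Indeed, the right-hand sides are monotone and affine in each argument, and the two samples are independent. Discarding one argument of $\vee$ never increases the value, and is forced only when that argument has value $0$.

A *test* is a function on $S$ of the form $u\mapsto\mathrm{val}(C(u))$. Write $u\preceq u'$ if $\varphi(u)\le\varphi(u')$ for all tests $\varphi$. By (3) we have $s\preceq s'$. It remains to show that $\preceq$ is a ready simulation.

*Amplification.* For $0<\vartheta<1$, the function

$$A_{\vartheta,k}(r)=1-(1-r^k)^{\lceil\vartheta^{-k}\rceil}$$

is computed by a disjunction of conjunctions of copies of $r$. As $k\to\infty$, it tends to $1$ if $r>\vartheta$ and to $0$ if $r<\vartheta$.

*The simulation conditions.* Let $u\preceq u'$. If $u\overset{a}{\nrightarrow}$, the test $\mathsf{ref}_a$ shows that $u'\overset{a}{\nrightarrow}$.

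Now let $u\xrightarrow{a}\pi$, and let $\pi_1,\dots,\pi_m$ be the targets of the $a$-transitions of $u'$. Suppose that $\pi\preceq^\dagger\pi_j$ fails for every $j$.

Fix $j$. By Proposition 2.3 there are finite sets $F,G$ with $\pi(F)>1-\pi_j(G)$ such that $p\not\preceq q$ for all $p\in F$ and $q\in G$. By amplification there are tests $\varphi_{p,q}$ that are arbitrarily close to $1$ at $p$ and to $0$ at $q$. The test $\varphi_j=\bigvee_{p\in F}\bigwedge_{q\in G}\varphi_{p,q}$ is then arbitrarily close to $1$ on $F$ and to $0$ on $G$. We may therefore arrange that

$$\mathbb E_\pi[\varphi_j]>\vartheta_j>\mathbb E_{\pi_j}[\varphi_j]$$

for some $\vartheta_j$. Let $C_j$ be the context defining $\varphi_j$.

Let $t$ be the conjunction over $j$ of the formulae computing $A_{\vartheta_j,k}$, where each leaf of the $j$-th formula is $\mathsf{run}_{C_j}$ applied to a new sample of $\mu$. If $m=0$, let $t=\mathsf{ok}$. By independence, when the samples are drawn from $\pi'$, the expected value of $t$ is

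$$\prod_jA_{\vartheta_j,k}\big(\mathbb E_{\pi'}[\varphi_j]\big).$$

For large $k$ this exceeds $\frac12$ when $\pi'=\pi$, and is below $\frac12$ when $\pi'$ is any $\pi_j$. Hence $\mathrm{val}(\mathsf{get}_{a,t}(u))>\mathrm{val}(\mathsf{get}_{a,t}(u'))$, which contradicts $u\preceq u'$. ∎

Theorem 5.5 is the counterpart for PTSs of the theorem of Bloom, Istrail and Meyer [BIM95]. Mutual ready similarity is strictly coarser than bisimilarity, so no language defined by a law makes bisimilarity observable through traces.

Our tests build on the copying tests of Larsen and Skou [LS91] and on the disjunctive tests of [BMOW05], both developed for reactive systems. The amplification goes back to Moore and Shannon [MS56]. Contexts without copying induce coarser simulation preorders [LSV07, DGHM08]. Contexts with lookahead and quantitative premises induce bisimilarity [DL12].

## 6. Conclusions

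We have determined all abstract GSOS laws on image-finite PTSs. A law can test which actions are enabled, choose finitely many transitions, draw independent samples from them, and build a random term from the samples and the arguments. When supports are finite, it can also choose finitely many states from these supports. It can do nothing else. Consequently, the formats for bisimilarity, ready similarity and similarity cannot be enlarged without adding lookahead or making assumptions on the operators in the targets.

Several questions remain. Example 4.8 shows that countably branching systems admit further laws, which we have not classified. Laws on convex sets of distributions also remain to be described. Theorem 5.5 shows that a format for trace or testing semantics must be strictly smaller than PGSOS. A probabilistic De Simone format for trace semantics has recently been given in [JUG+26], and it would be interesting to prove completeness theorems for formats of that kind and for weak semantics.

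## Appendix A. Proofs of auxiliary results

**Proof of Proposition 2.7.** For an input $I=(s_i,\beta_i)_{i\in[k]}$ over $X$, define

$$\rho^{z_i}_X(I)=\beta_i,\qquad \rho^{f(t_1,\dots,t_n)}_X(I)=\flat\,\rho^f_{T(X)}\big((t_l(\vec s),\rho^{t_l}_X(I))_{l\in[n]}\big).$$

These families are composites of natural families, and so are natural. We prove the required equation by induction on $t$. It is immediate for variables.

Let $t=f(t_1,\dots,t_n)$ and $I=(u_i,\mathrm{beh}(u_i))_i$. The two ways of flattening $T(T(T(S)))$ to $T(S)$ agree, and $\rho^f$ is natural with respect to $\flat$. Therefore

$$\flat\,\rho^t(I)=\flat\,\rho^f\big((t_l(\vec u),\flat\,\rho^{t_l}(I))_l\big).$$

By the inductive hypothesis, the right-hand side is $\mathrm{beh}(t(\vec u))$. ∎

**Proof of Proposition 2.8.** Let $\preceq$ be the relation under consideration. Let $\mathcal R$ be the least relation that contains $\preceq$ and is closed under the operators. We show, by induction on the derivation of a pair in $\mathcal R$, that the pair satisfies the conditions of Definition 2.2. Pairs in $\preceq$ satisfy them.

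Consider $f(\vec u)\,\mathcal R\,f(\vec u\,')$, derived from $u_i\,\mathcal R\,u'_i$. Take a transition of $f(\vec u)$, given by a rule with target $\theta$ and a valuation $v$. The same rule is triggered by $\vec u\,'$. For $\sim$ and $\sqsubseteq_{\mathrm r}$ this holds because the two triggers coincide. For $\sqsubseteq$ it holds because the trigger can only grow and the rule is positive.

By induction, for each $\mu$ there are a transition target $v'(\mu)$ of the corresponding argument in $\vec u\,'$ and a coupling $\kappa_\mu$ of $v(\mu)$ and $v'(\mu)$ with support in $\mathcal R$. For each support variable $y$, choose $v'(y)$ with $\kappa_{\mu_y}(v(y),v'(y))>0$. Drawing the samples in pairs from the $\kappa_\mu$ gives a coupling of the two flattened instances of $\theta$. Its support lies in $\mathcal R$, because $\mathcal R$ is closed under the operators.

For $\sim$ and $\sqsubseteq_{\mathrm r}$, the two terms trigger the same rules and so enable the same actions. For $\sim$, the relation $\mathcal R$ is symmetric. In each case we obtain $\mathcal R\subseteq{\preceq}$. ∎
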